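\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\QC}{\mathsf{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\poly}{\mathrm{poly}}

\title{Tight Bounds for Clustering with Non-adaptive Subset Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ points is partitioned into at most $k$ hidden clusters, and a \emph{subset query} reports how many clusters meet a given set. Adaptive algorithms recover the partition with $\Theta(n)$ queries. For non-adaptive algorithms, Black, Lee, Mazumdar and Saha proved upper bounds of $O(n\log k\cdot(\log k+\log\log n)^2)$ in general and $O(n\log\log n)$ for constant $k$. They asked whether $O(n)$ queries suffice, even for $k=3$.

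We determine the randomized non-adaptive query complexity up to a constant factor. For every $3\le k\le n$ it is
\[
\Theta(n\log\log k+n\log\log\log n),
\]
and the upper bound is attained in polynomial time. In particular, three clusters already require a super-linear number of queries. We also find the optimal dependence on the error probability, down to $2^{-n^{\Omega(1)}}$, and show that deterministic non-adaptive algorithms need $\Omega(n\log n)$ queries.
\end{abstract}

\tableofcontents

\section{Introduction}

In query-based clustering, a learner must recover a hidden partition of a set $U$ of $n$ points by putting questions to an oracle, such as a crowd worker. The most studied question asks whether two points share a cluster \cite{RS07,MS17}. When answers are slow to arrive, one would like the learner to be \emph{non-adaptive}, meaning that it submits all of its questions at once. Pair queries do poorly under this restriction: $\Omega(n^2)$ of them are needed even for three clusters \cite{MS17,BLMS24}.

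Subset queries are much stronger. Given $S\subseteq U$, the oracle returns $\cnt(S)$, the number of clusters that meet $S$. As in \cite{BLMS24,BMS25}, a \emph{$k$-clustering} is a partition into at most $k$ clusters. Counting shows that $\Omega(n)$ subset queries are needed, and Chakrabarty and Liao \cite{CL24} matched this with an adaptive algorithm. Black, Lee, Mazumdar and Saha \cite{BLMS24} initiated the non-adaptive theory. Their main algorithm makes $O(n\log k\cdot(\log k+\log\log n)^2)$ queries, and a second one makes $O(n\log\log n\cdot k\log k)$. They asked whether a randomized non-adaptive algorithm can achieve $O(n)$, even for $k=3$, and whether a super-linear lower bound holds for deterministic ones.

Subsequent work has treated queries of bounded size and the trade-off between queries and rounds \cite{BMS25,CDS26}. To our knowledge, the bounds of \cite{BLMS24} have remained the best for non-adaptive queries of unrestricted size, and no lower bound beyond $\Omega(n)$ was known.

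\subsection{Results}

Let $\QC(n,k,\delta)$ be the least $m$ for which some randomized non-adaptive algorithm makes at most $m$ subset queries and recovers each $k$-clustering of $n$ points with probability at least $1-\delta$. Logarithms are binary unless written $\ln$, and \emph{large}, for a parameter, means larger than a suitable absolute constant.

\paragraph{Randomized algorithms.} Our main result determines $\QC$ for every number of clusters.

\begin{theorem}[Theorems \ref{thm:upper}, \ref{thm:lb-k} and \ref{thm:lb-3} combined]\label{thm:main}
For all large $n$, all $3\le k\le n$ and all $2^{-n^{1/500}}\le\delta\le 1/3$,
\[
\QC(n,k,\delta)=\Theta\left(n\log\log\frac{k\log n}{\delta}\right).
\]
In particular, $\QC(n,k,1/3)=\Theta(n\log\log k+n\log\log\log n)$.
\end{theorem}

Thus $O(n\log\log n)$ queries recover an arbitrary partition with error $1/\poly(n)$, with no bound on the number of clusters. The reconstruction takes polynomial time. For $\delta\ge1/n$ so does the choice of queries; for smaller $\delta$ it uses one fixed expander graph, whose existence we prove probabilistically.

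\paragraph{Deterministic algorithms.} The same lower bound method answers the second question of \cite{BLMS24}.

\begin{theorem}[Theorem \ref{thm:lb-3}, part (c)]
Every deterministic non-adaptive $3$-clustering algorithm makes $\Omega(n\log n)$ subset queries.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Upper bound of \cite{BLMS24}} & \textbf{This paper}\\
\hline
Constant $k\ge3$ & $O(n\log\log n)$ & $\Theta(n\log\log\log n)$\\
General $k\ge 3$ & $O(n\log k\cdot(\log k+\log\log n)^2)$ & $\Theta(n\log\log k+n\log\log\log n)$\\
No bound on $k$ & $O(n\log^3n)$ & $\Theta(n\log\log n)$\\
\hline
\end{tabular}
\caption{Non-adaptive query complexity for error $1/3$. The earlier lower bound was $\Omega(n)$ in every row.}
\end{table}

\paragraph{Organization.} Section \ref{sec:ideas} explains the ideas and Section \ref{sec:open} lists open questions. Section \ref{sec:upper} assembles the algorithm from subroutines for small and for large clusters, which are built in Sections \ref{sec:small} and \ref{sec:large}. Section \ref{sec:lower} proves the lower bounds. Three auxiliary lemmas are proved in the appendix.

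\subsection{Ideas and Techniques}\label{sec:ideas}

We keep the framework of \cite{BLMS24}: clusters are reconstructed from large to small, and recovered clusters are subtracted from the answers used later. Call $|C|/n$ the \emph{density} of a cluster $C$. There are about $\log n$ dyadic density scales, and we cannot afford $n$ queries for each.

\subsubsection{Many Scales at Linear Cost}

We show that $O(N)$ queries recover any partition of $N$ points whose clusters have size at most $N^{1/50}$. Applied to random subsets of $U$, this takes us from density $\gamma$ to density $\gamma^{1.01}$ with $O(n)$ queries, which leads to the term $n\log\log k$.

As observed in \cite{CL24}, subset queries act as additive queries on sets whose points lie in distinct clusters. Coin weighing \cite{Lin71,GK00} then extracts logarithmically many bits from each answer. The difficulty is that the cluster sizes are unknown and range over a polynomial factor. We compare new points with a sequence of random sets, give each point a random start time, and retire it once a constant number of these sets have met its cluster. The number of points that need attention at any one time is then bounded independently of the cluster sizes. Staggered decoding of this kind is reminiscent of spatial coupling for pooled data \cite{HM22}.

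\subsubsection{Error Correction for Large Clusters}

Clusters of density $1/\poly(\log n)$ or more are met by a random sample of polylogarithmic size. Recursing on instances of that size, we label all but a small fraction of the points correctly. We remove the remaining errors by iterative decoding on an expander, as in the codes of Tanner \cite{Tan81} and Sipser and Spielman \cite{SS96}.

The new ingredient is a local test on a block of $t$ points. With $O(t\log t)$ queries it determines the label of any one point from the labels of the others. It requires $t$ to be at least the number of sets needed to tell the sampled clusters apart, which is $\poly(\log\log n)$ for constant error. The cost per point is therefore $O(\log\log\log n)$.

\subsubsection{Why Both Terms Are Necessary}

To learn a random partition into $\kappa$ clusters, one needs $\Omega(n)$ queries of size between $\kappa^{1/4}$ and $\kappa^2$. There are $\Omega(\log\log k)$ values $\kappa\le k$ for which these ranges are disjoint.

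For three clusters, give a point $x$ the weight $\sum_{S\ni x}1/|S|$, summed over the queries. These weights add up to the number of queries. If $x$ has small weight, then for some threshold $\theta$ it lies in at most $\theta/2$ queries of size at most $\theta$. A linear-algebra argument, in the style of Seymour's work on hypergraph colouring \cite{Sey74}, arranges the other points so that none of these queries reveals the cluster of $x$. Enough freedom remains to spoil the larger queries too. We show that such an arrangement occurs somewhere in a random $3$-clustering.

\subsection{Open Questions and Discussion}\label{sec:open}

Theorem \ref{thm:main} leaves out only error probabilities below $2^{-n^{1/500}}$. There we prove the lower bound $\Omega(n\log n)$ but no matching upper bound.

\begin{question}
Is there a deterministic non-adaptive algorithm making $O(n\log n)$ subset queries?
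\end{question}

The question of \cite{BLMS24} whether two rounds allow $O(n)$ queries also remains open; Theorem \ref{thm:main} shows that one round does not. Finally, our constants are very large, and we have made no attempt to reduce them.

\section{An Optimal Non-adaptive Algorithm}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $n$ be large, $3\le k\le n$ and $2^{-n^{1/500}}\le\delta\le1/3$. There is a non-adaptive algorithm that makes $O(n\log\log(k\log n/\delta))$ subset queries and recovers any $k$-clustering with probability at least $1-\delta$.
\end{theorem}

We write $C(x)$ for the cluster of $x$. Distinct calls to subroutines use independent random bits. We use the Chernoff bounds in the following form. If $Y$ is a sum of independent variables with values in $[0,B]$, then $\Pr[Y\ge2\mu]\le e^{-\mu/(3B)}$ when $\EX Y\le\mu$, and $\Pr[Y\le\mu/2]\le e^{-\mu/(8B)}$ when $\EX Y\ge\mu$. In this section and Section \ref{sec:large} we set
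\[
L=\lceil10\ln(n/\delta)\rceil,\qquad N_0=L^{150}.
\]
Then $L$ is large, $e^{-L}\le(\delta/n)^{10}$ and $L^{400}\le n$.

The algorithm has three subroutines. The first two are proved in Sections \ref{sec:small} and \ref{sec:large}.

\begin{theorem}[Small clusters]\label{thm:small}
For every large integer $s$ there is a non-adaptive algorithm that makes $O(s^{50})$ queries and recovers, with probability at least $1-e^{-s}$, any partition of at most $s^{50}$ points whose clusters have size at most $s$.
\end{theorem}

\begin{theorem}[Large clusters]\label{thm:large}
Let $n,\delta$ be as in Theorem \ref{thm:upper}. Suppose that a non-adaptive algorithm $\mathcal A$ recovers any partition of $2N_0$ points with $q$ queries and error at most $1/(2N_0)$. Then there is a non-adaptive algorithm that makes $nq/N_0+O(n\log\log(L/\delta))$ queries and, with probability at least $1-\delta/2$, outputs a list of true clusters that includes every cluster with more than $n/L^{147}$ points.
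\end{theorem}

The third is a standard elimination test, proved in Appendix \ref{app:missing}. If $\cR$ is a refinement of a partition $\cP$, a \emph{missing pair} is a pair of points that are together in $\cP$ and apart in $\cR$.

\begin{lemma}\label{lem:missing}
Let $|Z|\le N$, $w\ge1$ and $0<\eta<1/2$. There is a random list of $O(w\log(N/\eta))$ subsets of $Z$ with the following property. Let $\cP$ be a partition of $Z$ with clusters of size at most $\sqrt w$, and let $\cR$ be a refinement with at most $w$ missing pairs, both fixed independently of the list. From $\cR$ and the answers to the list, $\cP$ can be computed with probability at least $1-\eta$.
\end{lemma}

Suppose some clusters have been recovered, and let $K$ be their union. The \emph{residual partition} is obtained by breaking $K$ into singletons.

\begin{observation}
The answer to $S$ in the residual partition is $\cnt(S)-\cnt(S\cap K)+|S\cap K|$. It can be computed from $\cnt(S)$ and the recovered clusters.
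\end{observation}

So a subroutine can be run on the residual partition even though its queries were chosen without knowing $K$.

\paragraph{Algorithm.} A \emph{pass with $J$ parts} assigns each point independently and uniformly to one of $X_1,\dots,X_J$. For every $i\in[J]$ it then uses a subroutine to learn the residual partition on $X_1\cup X_i$. If all these calls succeed, every cluster that meets $X_1$ is recovered. Algorithm \ref{alg:main} is a sequence of passes. Its parameters and control flow depend only on $n,k,\delta$, so all queries can be chosen in advance; only the reconstruction follows the order shown.

\begin{algorithm}[ht]
\caption{Main Algorithm}\label{alg:main}
Run the algorithm of Theorem \ref{thm:large}. Set $s\gets L^3$ and $s^*\gets\lceil n^{1/50}\rceil$\;
\While{$s<\min(k,s^*)$}{
Make a pass with $J=\lceil4n/s^{50}\rceil$ parts, using Theorem \ref{thm:small} with parameter $s$ (omit any call on more than $s^{50}$ points)\;
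$s\gets\min(\lfloor s^{1.01}\rfloor,s^*)$\;
}
\lIf{$s=s^*$}{learn the residual partition of $U$ by Theorem \ref{thm:small} and stop}
Set $\sigma\gets n/s^{49}$, $w\gets k(16L)^2$ and $\eta\gets e^{-L}$\;
\While{$\sigma\ge2L$}{
Make a pass with $J=\lfloor\sigma/(2L)\rfloor$ parts, using Lemma \ref{lem:missing} with $\cR$ the partition into singletons\;
$\sigma\gets\sigma/2$\;
}
Learn the residual partition of $U$ by Lemma \ref{lem:missing}, with $\cR$ the partition into singletons\;
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Say that the \emph{size bound} $\sigma$ holds if every unrecovered cluster has at most $\sigma$ points. A cluster with more than $JL$ points misses $X_1$ with probability at most $e^{-L}$. So, apart from bad events of this probability, a pass whose calls succeed establishes the size bound $JL$. We analyze each step conditioned on the success of the earlier ones, which use independent randomness.

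\paragraph{Correctness:} The first loop maintains the size bound $n/s^{49}$. Theorem \ref{thm:large} gives this initially, and $L^3<s^*$. Inside the loop $s^{50}<n$, so $4n/s^{50}\le J\le5n/s^{50}$. The set $X_1\cup X_i$ has expected size at most $s^{50}/2$, and it contains in expectation at most $s/2$ points of each unrecovered cluster. Each of these quantities exceeds twice its bound with probability at most $e^{-s/6}\le e^{-L}$. If none does, Theorem \ref{thm:small} applies, and each call fails with probability at most $e^{-L}$. Since $s\ge L^3$, the new size bound is
\[
JL\le 5nL/s^{50}\le n/(s^{1.01})^{49},
\]
as required. If the loop ends with $s=s^*$, the size bound is at most $s$ and $n\le s^{50}$, so Theorem \ref{thm:small} completes the recovery.

Otherwise the second loop maintains the size bound $\sigma$. Here $J\ge\sigma/(4L)$, so an unrecovered cluster has in expectation at most $8L$ points in $X_1\cup X_i$. It has more than $16L$ there with probability at most $e^{-L}$. If none does, the residual partition on $X_1\cup X_i$ has at most $w$ same-cluster pairs and has clusters of size at most $\sqrt w$. Thus Lemma \ref{lem:missing} applies, and the new size bound is $JL\le\sigma/2$. Once $\sigma<2L$, the lemma applies to all of $U$.

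There are $O(\log n)$ passes, each with $O(n^2)$ bad events of probability at most $e^{-L}$. Together with the error of Theorem \ref{thm:large}, the total error is at most $\delta$.

\paragraph{Query complexity:} Each pass of the first loop costs $J\cdot O(s^{50})=O(n)$. There are $O(\log\log k)$ of them, because $\lfloor s^{1.01}\rfloor\ge s^{1.005}$. The call with $s=s^*$ costs $O(n)$.

If the second loop is reached, then $s\ge\max(k,L^3)$ and $s^{50}<n$. Hence $kL^3\le n$, and initially $\sigma\le n/(kL^3)$. A call to Lemma \ref{lem:missing} costs $O(kL^3)$, so a pass costs $O(\sigma kL^2)$. These costs decrease geometrically, and together with the final call they sum to $O(n)$. The total number of queries is therefore at most
\begin{equation}\label{eq:rec}
nq/N_0+K_1n\log\log(kL/\delta)
\end{equation}
for an absolute constant $K_1$.

It remains to supply the algorithm $\mathcal A$. We show by induction that for every $n\ge4$, any partition of $n$ points can be recovered with error $1/n$ using $q(n)\le K_2n\log\log n$ queries. Take $k=n$ and $\delta=1/n$, so that $N_0=\poly(\log n)$. Choose $n_1$ so that for $n\ge n_1$ the analysis above applies and
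\[
2N_0<n,\qquad 4\log\log(2N_0)\le\log\log n,\qquad \log\log(n^2L)\le2\log\log n.
\]
Put $K_2=\max(4K_1,n_1)$. For $n<n_1$, query all pairs. For $n\ge n_1$, use \eqref{eq:rec} with $q=q(2N_0)$ to get
\[
q(n)\le2K_2n\log\log(2N_0)+2K_1n\log\log n\le K_2n\log\log n.
\]
For general $k$ and $\delta$, the first term of \eqref{eq:rec} is now $O(n\log\log L)$. Since $L=O((\log n)/\delta)$, the theorem follows.
\end{proof}

\paragraph{Running time.} Outside the recursive calls, every reconstruction step below takes polynomial time. The recursion makes at most $n/N_0$ calls on $2N_0\le\sqrt n$ points, so the total time is polynomial too.

\section{A Linear Algorithm for Small Clusters}\label{sec:small}

In this section we prove Theorem \ref{thm:small}. Put $N=s^{50}$ and $b=s^{19}$, and call a set \emph{independent} if its points lie in distinct clusters. The main lemma attaches an independent set to a known part of the partition, at constant cost per point.

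\begin{lemma}\label{lem:match}
Let $A,X$ be disjoint sets with $|A|\le N$ and $|X|\le b$. There is a random list of $O(b)$ queries, whose distribution depends only on $A,X,s$, with the following property. Suppose that $X$ is independent, that every cluster has at most $s$ points in $A$, and that the decoder is given the partition on $A$. Then the decoder either aborts or outputs a guess of $C(y)\cap A$ for every $y\in X$. It aborts with probability at most $1/N$, and outputs a wrong guess with probability at most $e^{-s^2/10}$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Create $2N/b=2s^{31}$ \emph{cells}, divided equally among $s^3$ \emph{batches}. Put each point into a uniformly random cell, independently. Let $B_j$ be the set of points in batch $j$, and let $A_j=B_1\cup\dots\cup B_{j-1}$.

\paragraph{Query selection.} For each cell $X$ of batch $j$ with $|X|\le b$, query $X$ and make the queries of Lemma \ref{lem:match} for $(A_j,X)$. For each $j$, make the queries of Lemma \ref{lem:missing} on $A_j\cup B_j$, with $w=s^{46}$ and $\eta=e^{-2s}$. The total is $2s^{31}\cdot O(b)+s^3\cdot O(ws)=O(N)$.

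\paragraph{Reconstruction.} Process the batches in order. Given the partition on $A_j$, run the decoder of Lemma \ref{lem:match} on each cell of batch $j$. \emph{Skip} a cell $X$ if $|X|>b$, if $\cnt(X)<|X|$, or if the decoder aborts. Attach the points of the other cells to their reported clusters in $A_j$, and leave all remaining points of $B_j$ as singletons. Call the result $\cR_j$, and use Lemma \ref{lem:missing} to complete it to the partition on $A_j\cup B_j$.

\paragraph{Correctness:} We analyze the process in which step $j$ is handed the true partition on $A_j$. It agrees with the real process until the first mistake. Each of the following holds except with probability $e^{-\Omega(s^2)}$.
\begin{enumerate}
\item[(i)] Every cell has at most $b$ points.
\item[(ii)] In total, at most $s^{20}/2$ same-cluster pairs lie inside cells.
\item[(iii)] Each $B_j$ contains at most $s^{45}$ same-cluster pairs.
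\item[(iv)] No call to Lemma \ref{lem:match} outputs a wrong guess, and fewer than $s^2$ calls abort.
\end{enumerate}
Item (i) is the Chernoff bound. For (ii) and (iii), there are at most $Ns/2$ same-cluster pairs, so the expectations are at most $s^{20}/4$ and $s^{45}/2$. Each count is a sum over clusters of independent variables in $[0,s^2]$, so the Chernoff bound applies again. For (iv), fix the cells. There are at most $N$ calls, and they are independent, so $s^2$ of them abort with probability at most $\binom N{s^2}N^{-s^2}\le1/(s^2)!$.

Given (i)--(iv), each $\cR_j$ is a refinement of the true partition. At most $s^{20}$ cells are skipped, and their points lie in at most $s^{20}\cdot b\cdot s=s^{40}$ same-cluster pairs. Every other missing pair of $\cR_j$ lies inside $B_j$. So there are at most $s^{40}+s^{45}\le w$ missing pairs. Given the cells, $\cR_j$ is independent of the list from Lemma \ref{lem:missing}. The total error is thus at most $s^3e^{-2s}+e^{-\Omega(s^2)}\le e^{-s}$.
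\end{proof}

The proof of Lemma \ref{lem:match} uses the following coin-weighing design, proved in Appendix \ref{app:weigh}.

\begin{lemma}\label{lem:weigh}
Let $1\le a\le M$ and $g\ge8M^2$ be integers. There is an explicit list of at most $4g(a+1)$ sets $W\subseteq[g]\times[M]$ such that any $z\in\{0,1\}^{g\times M}$ with at most $a$ ones in each row can be recovered in polynomial time from the sums $\sum_{(i,j)\in W}z_{ij}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:match}]
Set $g=s^{13}$, $M=s^6$, $m=s^4$, $h=120$ and $a=2hs^2$. Place the points of $X$ at distinct positions of a $g\times M$ array.

\paragraph{Query selection.} Give each $y\in X$ an independent uniform start time $\tau_y\in[m]$. For each time $r\in[2m]$, form $T_r$ by including each point of $A$ independently with probability $s^{-2}$. For each $r$ and each set $W$ of Lemma \ref{lem:weigh}, query $T_r\cup S$, where $S$ consists of the points $y$ positioned in $W$ with $\tau_y\le r$. This makes $O(mga)=O(b)$ queries.

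\paragraph{Reconstruction.} Say that $y$ is \emph{hit} at time $r$ if $r\ge\tau_y$ and $T_r$ meets $C(y)$. The first $h$ hits of $y$ are called \emph{early}. Since $X$ is independent, the number of points in $W$ that are hit at time $r$ equals
\[
|S|+\cnt(T_r)-\cnt(T_r\cup S).
\]
The decoder can compute this, because it knows the partition on $A$.

The decoder goes through the times in order. A point that already has $h$ hits will have been assigned a cluster, so its hits at time $r$ are known and can be subtracted. What remains are the sums of the indicator array of early hits at time $r$, which the decoder recovers by Lemma \ref{lem:weigh}. When $y$ receives its $h$-th hit, the decoder lists the clusters that meet all $h$ corresponding sets $T_r$. If there is just one, it is assigned to $y$; otherwise the decoder aborts. For points with fewer than $h$ hits at the end, it guesses $C(y)\cap A=\emptyset$.

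\paragraph{Correctness:} Consider three bad events, all defined in terms of the true hits.
\begin{enumerate}
\item[(E1)] At some time, some row has more than $a$ early hits.
\item[(E2)] Some $y$ with $C(y)\cap A\ne\emptyset$ has fewer than $h$ hits.
\item[(E3)] For some $y$ with at least $h$ hits, another cluster meets all $h$ sets of its early hits.
\end{enumerate}
If (E1) does not occur, induction on $r$ shows that every array is recovered correctly and every assigned cluster is correct. In that case a wrong guess requires (E2), and an abort requires (E3).

For (E1), fix $y$ and $r$. Consider independent trials with success probability $\Pr[T_1\cap C(y)\neq\emptyset]$, and let $\pi_j$ be the probability that trial $j$ is among the first $h$ successes. Then $\sum_j\pi_j\le h$, and so
\[
\Pr[y\text{ has an early hit at time }r]=\frac1m\sum_{\tau\le\min(r,m)}\pi_{r-\tau+1}\le\frac hm,
\]
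whatever the size of $C(y)$. These events are independent over $y\in X$, because the clusters $C(y)$ are disjoint. A row has at most $Mh/m=a/2$ early hits in expectation, so $\Pr[\text{E1}]\le2mg\,e^{-40s^2}$.

For (E2), such a point has in expectation at least $ms^{-2}=s^2$ hits during times $m+1,\dots,2m$. Hence $\Pr[\text{E2}]\le be^{-s^2/8}$.

For (E3), the hit times of $y$ are independent of which points outside $C(y)$ enter the sets $T_r$. Another cluster meets a given $T_r$ with probability at most $1/s$. Hence $\Pr[\text{E3}]\le bNs^{-h}=s^{-51}$.

For large $s$ we get $\Pr[\text{E1}]+\Pr[\text{E2}]\le e^{-s^2/10}$ and $\Pr[\text{E1}]+\Pr[\text{E3}]\le1/N$.
\end{proof}

\section{Learning the Large Clusters}\label{sec:large}

In this section we prove Theorem \ref{thm:large}. Choose a uniformly random set $A$ of $N_0$ points, and query all pairs in $A$, at cost at most $N_0^2\le n$. A cluster with more than $n/L^{147}$ points misses $A$ with probability at most $e^{-L^3}$.

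The \emph{label} of $x$ is the set $C(x)\cap A$, which may be empty. The possible labels and the labels of the points of $A$ are known from the pair queries. It suffices to find the label of every other point. Let $\lab(S)$ be the number of distinct non-empty labels in $S$. Then
\[
\lab(S)=\cnt(S)+\cnt(A)-\cnt(S\cup A),
\]
so evaluating $\lab(S)$, which we call a \emph{test}, costs two queries.

\subsection{An Approximate Labeling}

Split $U\setminus A$ into at most $n/N_0$ pieces of size at most $N_0$. For each piece $X$, run $\mathcal A$ on $A\cup X$, padded with fictitious singleton clusters if necessary. This costs at most $nq/N_0$ queries, and each successful run gives the labels of $X$. Any output that is not a valid label is replaced by the empty label.

The runs fail independently, and the expected number of failures is at most $n/(2N_0^2)$. Since $n/N_0^2\ge L^{100}$, fewer than $n/N_0^2$ runs fail, except with probability $e^{-L}$. In that case we have a labeling with at most $n/N_0$ errors.

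\subsection{A Local Test}

For each $p\in\{1,\dots,\lceil\log N_0\rceil+1\}$, draw $\lceil10\ln(4N_0^2/\delta)\rceil$ subsets of $A$, including each point independently with probability $2^{-p}$. Let $\cT$ be the list of all these sets. Call $\cT$ \emph{separating} if for any two distinct non-empty labels, some $T\in\cT$ meets exactly one of them.

Given such labels $B,B'$ with $|B|\ge|B'|$, take $p$ with $2|B|\le2^p<4|B|$. A set drawn for this $p$ meets $B$ and misses $B'$ with probability at least $(1-e^{-1/4})/2\ge1/10$. By a union bound, $\cT$ is separating except with probability $\delta/4$.

Let $t$ be the least power of two with $t\ge|\cT|$. Since $|\cT|=O(\log L\cdot\log(L/\delta))$, we have
\[
t\le L^2\qquad\text{and}\qquad\log t=O(\log\log(L/\delta)).
\]
A \emph{block} is an ordered set $X$ of $t$ points outside $A$. Repeated halving divides it into dyadic intervals, and each interval other than $X$ has a sibling. The tests of the block are the following $O(t\log t)$ sets:
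\begin{itemize}
\item $\{x\}$, for each $x\in X$;
\item $I\cup\{y\}$, for each dyadic interval $I\ne X$ and each $y$ in the sibling of $I$;
\item $X\cup T$, for each $T\in\cT$.
\end{itemize}

\begin{lemma}\label{lem:local}
Suppose $\cT$ is separating. Two labelings of a block $X$ that differ at exactly one point give different values to some test of the block.
\end{lemma}

\begin{proof}
Let the labelings give $x$ the labels $B\ne B'$. If one of these is empty, the test $\{x\}$ distinguishes them. Otherwise it suffices to find a test $S\ni x$ such that exactly one of $B,B'$ occurs as a label in $S\setminus\{x\}$.

If neither label occurs in $X\setminus\{x\}$, take $X\cup T$, where $T$ meets exactly one of $B,B'$. If one does occur, let $I$ be the largest dyadic interval containing $x$ such that neither occurs in $I\setminus\{x\}$. Then $I\ne X$, and the sibling of $I$ contains a point $y$ labeled $B$ or $B'$. Take $I\cup\{y\}$.
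\end{proof}

\subsection{Correcting the Errors}

Let $V$ be $U\setminus A$ together with fewer than $t$ fictitious points, so that $t$ divides $|V|$. Then $n/2\le|V|\le n$. Fictitious points keep the empty label throughout, and are left out of the queries. The next lemma is a standard expansion bound, proved in Appendix \ref{app:expand}.

\begin{lemma}\label{lem:expand}
Take $72$ independent uniformly random partitions of $V$ into blocks of size $t$. With probability at least $1-|V|^{-2}$, every non-empty $E\subseteq V$ with $|E|\le|V|/(2^{40}t^3)$ satisfies
\[
\sum_{\text{blocks }X}\max(|X\cap E|-1,0)<6|E|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Fix $72$ partitions with this property. If $\delta\ge1/n$ they may simply be sampled, which adds at most $4/n^2\le\delta/6$ to the error. Make the tests of every block, at a total cost of $O(n\log t)=O(n\log\log(L/\delta))$ queries.

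Start from the approximate labeling and repeat the following update $\lceil\log n\rceil$ times. For each real point $x\in V$, each of its $72$ blocks proposes a label for $x$. The proposal is the label that agrees with all tests of the block when the other points keep their current labels; if there is no such label, it is arbitrary. Then all points simultaneously adopt their most frequent proposal. By Lemma \ref{lem:local}, a block proposes the true label whenever its other points are correctly labeled.

Let $E$ be the current set of errors. Initially $2|E|\le2n/N_0\le|V|/(2^{40}t^3)$. Let $F_0$ be the set of points $x$ for which at least $36$ of the blocks through $x$ meet $E\setminus\{x\}$. Every error after the update lies in $F_0$. If $E$ is empty, so is $F_0$. Otherwise we claim that $|F_0|<|E|/2$.

If not, choose $F\subseteq F_0$ of size $\lceil|E|/2\rceil$. Then $|E\cup F|\le\min(2|E|,3|F|)$. Each point of $F$ lies in at least $36$ blocks that contain two or more points of $E\cup F$. Since $j-1\ge j/2$ for $j\ge2$, the sum in Lemma \ref{lem:expand} for $E\cup F$ is at least $18|F|\ge6|E\cup F|$, a contradiction.

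So no errors remain at the end. For each non-empty label, output the set of points that carry it. The total error probability is at most $ne^{-L^3}+e^{-L}+\delta/4+\delta/6\le\delta/2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The function $\QC$ is non-decreasing in $k$ and non-increasing in $\delta$. Also,
\[
\log\log\frac{k\log n}{\delta}\le\log\Big(3\max\big\{\log k,\ \log\log n,\ \log(1/\delta)\big\}\Big).
\]
Hence the two theorems of this section give the lower bound in Theorem \ref{thm:main}. When $k$ or $1/\delta$ is bounded, its term is dominated by $\log\log\log n$. We assume that all queries are non-empty.

\subsection{An $\Omega(n\log\log k)$ Lower Bound}

\begin{theorem}\label{thm:lb-k}
For large $k$ and all $n\ge k$, we have $\QC(n,k,1/3)=\Omega(n\log\log k)$.
\end{theorem}

\begin{proof}
Consider an algorithm with error $1/3$ that makes at most $Dn$ queries. For $256\le\kappa\le k/4$, give the points independent uniform labels in $[\kappa]$, and let $\cP$ be the resulting partition. There are at most $\kappa^n$ outcomes, each of probability at most $\kappa^{\kappa-n}$. By Fano's inequality, the entropy of the answers, conditioned on the random bits of the algorithm, is at least
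\[
(n-\kappa)\log\kappa-1-\frac n3\log\kappa\ \ge\ \frac n3\log\kappa.
\]
Each answer has entropy at most $\log\kappa$. If $|S|\le\kappa^{1/4}$, the answer is $|S|$ except with probability $\kappa^{-1/2}$. If $|S|\ge\kappa^2$, the answer is $\kappa$ except with probability $\kappa e^{-\kappa}\le\kappa^{-1/2}$. In both cases its entropy is at most $1+\kappa^{-1/2}\log\kappa\le2$.

Let $m_\kappa$ be the expected number of queries whose size lies in $(\kappa^{1/4},\kappa^2)$. By subadditivity of entropy, $m_\kappa\log\kappa+2Dn\ge\frac n3\log\kappa$. So $m_\kappa\ge n/6$ whenever $\log\kappa\ge12D$.

The size ranges for $\kappa_j=2^{8^j}$, $j\ge1$, are disjoint. Let $r$ be the largest $j$ with $\kappa_j\le k/4$, so that $r=\frac13\log\log k-O(1)$. If $D\ge r$, we are done. Otherwise $m_{\kappa_j}\ge n/6$ for all $\log_8(12r)\le j\le r$. Summing gives $D\ge(r-\log_8(12r))/6=\Omega(\log\log k)$.
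\end{proof}

\subsection{Super-linear Lower Bounds for Three Clusters}

\begin{theorem}\label{thm:lb-3}
The following hold for large $n$.
\begin{enumerate}
\item[(a)] $\QC(n,3,1/3)=\Omega(n\log\log\log n)$.
\item[(b)] $\QC(n,3,\delta)=\Omega(n\log\log(1/\delta))$ whenever $1/\delta$ is large and $\delta\ge2^{-n}$.
\item[(c)] Deterministic non-adaptive $3$-clustering requires $\Omega(n\log n)$ queries.
\end{enumerate}
\end{theorem}

A map $v\colon U\to\{-1,0,1\}$ defines a $3$-clustering. For $0<\gamma\le1/3$, a \emph{$\gamma$-labeling} gives each point, independently, the values $1$ and $-1$ with probability $\gamma$ each, and $0$ otherwise. A set is \emph{mixed} if it contains both signs, and \emph{neutral} if it contains both or neither. A union of neutral sets is neutral, and a superset of a mixed set is mixed.

Fix a deterministic non-adaptive algorithm. A point $x$ is \emph{hidden} if $v(x)\ne0$, the set $U\setminus\{x\}$ is mixed, and $S\setminus\{x\}$ is neutral for every query $S\ni x$.

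\begin{claim}\label{clm:hidden}
On a $\gamma$-labeling, the algorithm errs with probability at least $\frac12\Pr[\text{some point is hidden}]$.
\end{claim}

\begin{proof}
Group the labelings that have a hidden point by their answers and their set of zeros. The labelings in a group are equally likely, and each partition occurring in the group comes from exactly two of them, $v$ and $-v$. Flipping the sign of a hidden point changes the partition but stays in the group. So each group contains at least two partitions, and the algorithm is right on at most half of the group.
\end{proof}

The main lemma shows that a point of small weight has some chance of being hidden.

\begin{lemma}\label{lem:hide}
Let $u$ be large, let $0<\gamma\le1/3$, and put $R=\max(u,\gamma^{-2})$. Let $\cS$ be a list of sets containing $x$ with $\sum_{S\in\cS}1/|S|<\frac14\ln u$. With probability at least $\gamma^{R^3}$, a $\gamma$-labeling satisfies all of the following:
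\begin{itemize}
\item $v(x)=1$;
\item $S\setminus\{x\}$ is neutral for every $S\in\cS$;
\item $S\setminus\{x\}$ is mixed for every $S\in\cS$ with $|S|>u$.
\end{itemize}
\end{lemma}

We first derive the theorem. In each part the input distribution does not depend on the algorithm. By averaging over the random bits, it therefore suffices to bound the error of deterministic algorithms.

\begin{proof}[Proof of Theorem \ref{thm:lb-3}, parts (b) and (c)]
Let $\gamma=1/3$ and $u=(\frac14\log(1/\delta))^{1/3}$, so that $R=u<n$. Suppose there are $m\le\frac15n\ln u$ queries, and add $U$ as one more. Since
\[
\sum_{x\in U}\ \sum_{S\ni x}\frac1{|S|}=m+1<\frac14n\ln u,
\]
Lemma \ref{lem:hide} applies to the queries through some point $x$. That point is hidden with probability at least $3^{-u^3}\ge\sqrt\delta$. By Claim \ref{clm:hidden}, the error is at least $\sqrt\delta/2>\delta$. This proves (b), and (c) follows by taking $\delta=2^{-n}$.
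\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb-3}, part (a)]
Put $\lambda=\log\log n$ and $u=\sqrt\lambda$. Choose $p$ uniformly from $\{2,\dots,\lfloor\lambda/10\rfloor\}$, set $\gamma=2^{-p}$, and draw a $\gamma$-labeling. Then $\gamma\ge(\log n)^{-1/10}$ and $R\le(\log n)^{1/5}$, so $\gamma^{R^3}\ge n^{-1/10}$. Suppose there are $m\le\frac1{100}n\ln u$ queries. We show that some point is hidden with probability $1-o(1)$. By Claim \ref{clm:hidden}, the error is then $\frac12-o(1)$.

\paragraph{Big queries.} If $|S|>\log^2n$ and $x\in S$, then $S\setminus\{x\}$ fails to be mixed with probability at most $2e^{-\gamma(\log^2n-1)}=n^{-\omega(1)}$. So with probability $1-o(1)$, the set $S\setminus\{x\}$ is mixed for all such queries $S$, for $S=U$, and for all $x\in S$. From now on, ``query'' means a query of size at most $\log^2n$.

\paragraph{Independent candidates.} Call a point \emph{heavy} if it lies in more than $n^{1/4}$ queries, and \emph{light} otherwise. The set $H$ of heavy points has size at most $m\log^2n/n^{1/4}=o(n)$. For a light point $x$, let $\cS_x$ be the list of the sets $S\setminus H$, over all queries $S\ni x$. We have
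\[
\sum_{x\notin H}\ \sum_{S'\in\cS_x}\frac1{|S'|}\le m.
\]
Hence at least $n/2$ light points $x$ have a list $\cS_x$ that satisfies the hypothesis of Lemma \ref{lem:hide}.

Let $\Gamma(x)$ be the union of $\{x\}$ and the sets in $\cS_x$. It has at most $\Delta=1+n^{1/4}\log^2n$ points, and for light points $y\in\Gamma(x)$ if and only if $x\in\Gamma(y)$. So $\Gamma(x)$ meets $\Gamma(x')$ for at most $\Delta^2$ points $x'$. Choosing greedily, we find at least $n/(2\Delta^2)\ge n^{1/3}$ \emph{candidates} $x$ that satisfy the hypothesis and whose sets $\Gamma(x)$ are pairwise disjoint. This choice depends only on the queries.

\paragraph{The heavy points.} Call a candidate $x$ \emph{ready} if $S\cap H$ is neutral for every query $S\ni x$ with $|S\setminus H|\le u$. By the hypothesis on $\cS_x$, there are at most $u\ln u$ such queries.

Given $\gamma$, a fixed set of $j$ points fails to be neutral with probability at most $2\min(\gamma j,e^{-\gamma j})$. The sum of this bound over all $\gamma=2^{-p}$ is $O(1)$, uniformly in $j$. Averaged over $p$, the probability is therefore $O(1/\lambda)$. So a candidate fails to be ready with probability $O(u\ln u/\lambda)=o(1)$. By Markov's inequality, at least half of the candidates are ready with probability $1-o(1)$.

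\paragraph{The light points.} Condition on $p$ and on labels of $H$ for which this happens. For each ready candidate $x$, consider the event of Lemma \ref{lem:hide} for $\cS_x$. It depends only on the labels in $\Gamma(x)$, so these events are independent. There are at least $n^{1/3}/2$ of them, each of probability at least $n^{-1/10}$. With probability $1-o(1)$, one of them occurs, say for $x$.

Let $S\ni x$ be a query. If $|S\setminus H|\le u$, then $S\setminus\{x\}$ is a union of two neutral sets. Otherwise it contains a mixed set. Together with the statement about big queries, this shows that $x$ is hidden with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hide}]
Let $\omega=\sum_{S\in\cS}1/|S|$, and let $d(\theta)$ be the number of sets in $\cS$ of size at most $\theta$. Then $\omega=\int_1^\infty d(\theta)\theta^{-2}\,\mathrm d\theta$. If $d(\theta)>\theta/2$ held throughout $[\sqrt u,u]$, we would get $\omega\ge\frac14\ln u$. So we may fix $\theta\in[\sqrt u,u]$ with $d(\theta)\le\theta/2$.

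Let $F$ be the union of $\{x\}$ and all sets in $\cS$ of size at most $R$. Then $|F|\le1+\omega R^2$. Consider the following linear system in real variables $\xi_y$, $y\in F\setminus\{x\}$:
\[
\sum_{y\in S\setminus\{x\}}\xi_y=0\qquad\text{for all }S\in\cS\text{ with }|S|\le\theta.
\]
Gaussian elimination gives a set $\Pi$ of at most $\theta/2$ pivot variables such that every assignment to the other variables extends uniquely to a solution.

We define an auxiliary random labeling. Give the non-pivot variables independent uniform values $\pm1$, extend to a solution, and set $v(y)=\operatorname{sign}(\xi_y)$ on $F\setminus\{x\}$. Set $v(x)=1$, and use an independent $\gamma$-labeling outside $F$. Real numbers that sum to zero include both signs or neither. So $S\setminus\{x\}$ is always neutral when $|S|\le\theta$.

Now let $|S|=j>\theta$. Then $S$ has at least $j-1-\theta/2\ge j/3$ points outside $\Pi\cup\{x\}$, and their labels are independent. If $j\le R$, these labels are uniform signs, so $S\setminus\{x\}$ fails to be mixed with probability at most $2\cdot2^{-j/3}$. If $j>R$, each takes each sign with probability at least $\gamma\ge j^{-1/2}$, so the failure probability is at most $2e^{-\sqrt j/3}$. Both bounds are at most $2e^{-\sqrt j/5}$. At most $\omega j$ sets have size $j$, so the probability that any set of size greater than $\theta$ fails is at most
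\[
\sum_{j>\sqrt u}2\omega j\,e^{-\sqrt j/5}\le\frac12,
\]
because $u$ is large and $\omega\le\ln u$. Thus the auxiliary labeling has all the required properties with probability at least $1/2$.

Finally, a $\gamma$-labeling takes any given values on $F$ with probability at least $\gamma^{|F|}$, and outside $F$ the two distributions agree. So every event is at least $\gamma^{|F|}$ times as likely for a $\gamma$-labeling as for the auxiliary one. The required probability is at least $\gamma^{|F|}/2\ge\gamma^{2+\omega R^2}\ge\gamma^{R^3}$.
\end{proof}

\appendix
\section{Useful Lemmas}

\subsection{Finding the Missing Pairs}\label{app:missing}

This is the usual elimination argument for learning a sparse graph with edge-detecting queries; compare \cite{ABKRS04}.

\begin{proof}[Proof of Lemma \ref{lem:missing}]
Draw $\lceil128w\ln(N^2/\eta)\rceil$ sets, each including every point of $Z$ independently with probability $\rho=1/(8\sqrt w)$. Call a set $S$ \emph{clean} if $\cnt(S)$ equals the number of parts of $\cR$ that meet $S$. This holds exactly when $S$ contains no missing pair. Declare $x$ and $y$ apart if they lie in different parts of $\cR$ and in a common clean set, and together otherwise.

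Points in the same cluster are never declared apart. Let $x,y$ lie in different clusters. Conditioned on $x,y\in S$, the expected number of missing pairs in $S$ is at most $2\sqrt w\rho+w\rho^2<1/2$. So each set is clean and contains $x,y$ with probability at least $\rho^2/2=1/(128w)$. A union bound over the pairs finishes the proof.
\end{proof}

\subsection{Coin Weighing with Sparse Rows}\label{app:weigh}

We combine Lindstr\"om's M\"obius construction \cite{Lin71} with the power sums used to decode Reed--Solomon codes.

\begin{proof}[Proof of Lemma \ref{lem:weigh}]
Take a prime $p\in(M,2M]$ and let $\nu=\lceil\log2g\rceil$, so that $2g\le2^\nu<4g$. Assign to the rows distinct sets $\beta_1,\dots,\beta_g\subseteq[\nu]$ of size at least $\nu/2$. Each $\beta_i$ has $2^{|\beta_i|-1}\ge\sqrt{2g}/2\ge p$ subsets of even size. For each position $(i,j)$ and each $f\in\{0,\dots,a\}$, choose a family $\mathcal F_{ijf}$ of exactly $(j^f\bmod p)$ even subsets of $\beta_i$. For each $f$ and each $\alpha\subseteq[\nu]$, the list contains
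\[
W_{f,\alpha}=\{(i,j):\alpha\cap\beta_i\in\mathcal F_{ijf}\}.
\]
Let $z(W)$ be the sum of $z$ over $W$. We decode the rows in decreasing order of $|\beta_i|$. For row $i$, compute
\[
\sum_{\alpha\subseteq\beta_i}(-1)^{|\alpha|}z(W_{f,\alpha}).
\]
A row $i'$ with $\beta_i\not\subseteq\beta_{i'}$ contributes zero, since toggling a fixed element of $\beta_i\setminus\beta_{i'}$ in $\alpha$ cancels its terms in pairs. A row with $\beta_{i'}\supsetneq\beta_i$ is already decoded, so its contribution can be subtracted. What remains is $\sum_jz_{ij}\,(j^f\bmod p)$.

For $f=0$ this is the number of ones in row $i$. For $1\le f\le a$ it gives the power sums of their positions in $\mathbb F_p$. Since $a<p$, Newton's identities determine the polynomial whose roots are these positions. Since $M<p$, the roots determine the row.
\end{proof}

\subsection{Expansion of Random Blocks}\label{app:expand}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
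Let $v=|V|$, and fix $E$ of size $j\le v/(2^{40}t^3)$. In each partition, reveal the positions of the points of $E$ one at a time. The sum in the lemma counts the steps, out of $72j$, at which a point lands in a block that already contains a point of $E$. Whatever the history, this has probability at most $jt/(v-j)\le2jt/v$. So the probability that some set of size $j$ violates the bound is at most
\[
\left(\frac{3v}j\right)^j2^{72j}\left(\frac{2jt}v\right)^{6j}\le\left(2^{80}t^6\Big(\frac jv\Big)^5\right)^j\le\Big(\frac jv\Big)^{3j}\le v^{-3}.
\]
The last step holds because $(j/v)^j$ is decreasing for $1\le j\le v/3$. Summing over $j$ proves the lemma.
\end{proof}

\end{document}
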